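\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{xpl}{\medskip\noindent{\bf Example.}}{\hfill$\diamondsuit$\medskip}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\CP{{\mathbb C\mathbb P}}
\def\OO{{\mathcal O}}
\def\Rm{{\mathcal R}}
\def\bc{{\mathbf c}}
\def\hc{\hat{\mathbf c}}
\def\bd{{\mathbf d}}
\def\bv{{\mathbf v}}
\def\eps{\varepsilon}

\begin{document}

\title{Edges, Angles, and the Limits of\\ the Seiberg-Witten Obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
LeBrun found a Seiberg-Witten obstruction to Einstein metrics with cone angle $2\pi/p$ along an embedded surface in a $4$-manifold, and conjectured that it extends to more general angles. We prove it for surfaces with nodes, whose components may carry independent real angles in $(0,2\pi]$. We then show that the bound $2\pi$ is optimal. The obstruction is violated by flat metrics of angle $2\pi\beta$ for every rational $\beta>1$, and by K\"ahler-Einstein metrics on simply connected blow-ups for every non-integer $\beta>3/2$.
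\end{abstract}

K\"ahler geometry supplies many Einstein metrics with a conical singularity in real codimension two, and their cone angles typically sweep out intervals \cite{jmr}. In dimension four, the generalized Hitchin-Thorpe inequality of Atiyah and LeBrun \cite{al} restricts such metrics for every value of the angle. LeBrun's stronger obstruction \cite{edges}, which comes from Seiberg-Witten theory on orbifolds, was proved only for the angles $2\pi/p$. This article determines how large the angles in that obstruction may be allowed to become.

We begin with the definition in \cite{al,edges}. Let $\Sigma$ be a compact surface embedded in a compact connected $4$-manifold $M$. A smooth metric $g$ on $M-\Sigma$ is an {\em edge-cone metric} of angle $2\pi\beta$ if every point of $\Sigma$ lies in a chart $(x,y)\in\RR^2\times\CC$, with $\Sigma=\{y=0\}$ and $y=\rho e^{i\theta}$, in which
\begin{equation}\label{edge}
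g=d\rho^2+\beta^2\rho^2(d\theta+u)^2+g_\Sigma+\OO(\rho^{1+\eps})
\end{equation}
for some $\eps\in(0,1)$. Here $u$ and $g_\Sigma$ are a $1$-form and a metric in the $x$ variables. The symbol $\OO(\rho^a)$ denotes a tensor whose components in the coordinates $(x,y)$ are $O(\rho^a)$, as are all their derivatives by $\rho\partial_\rho$, $\partial_\theta$ and $\partial_x$. After decreasing $\eps$, this is the conormal regularity required in \cite{al,edges}. The metric is called Einstein if $\mathrm{Ric}=\lambda g$ on $M-\Sigma$ for some constant $\lambda$.

Now let $\Sigma$ be a symplectic surface in a compact symplectic $4$-manifold $(X,\omega_0)$, let $\ell\geq0$ be an integer, and suppose that
\begin{equation}\label{old}
\big(c_1(X)+(\beta-1)[\Sigma]\big)\cdot[\omega_0]<0,\qquad
\ell\geq\tfrac13\big(c_1(X)+(\beta-1)[\Sigma]\big)^2 .
\end{equation}
Let $M\approx X\#\ell\overline{\CP}_2$ be the blow-up of $X$ at $\ell$ points off $\Sigma$. LeBrun's theorem \cite[Theorem A]{edges} says that if $\beta=1/p$ for an integer $p\geq2$, then $(M,\Sigma)$ has no Einstein edge-cone metric of angle $2\pi\beta$.

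Our first result removes the arithmetic condition on $\beta$. It also allows $\Sigma$ to be singular, to carry several angles, and to meet the exceptional spheres. By a {\em nodal symplectic surface} $\Sigma=\bigcup\Sigma_i$ we mean a symplectically immersed compact surface, with components $\Sigma_i$, whose only self-intersections are positive transverse double points. At such a node, an edge-cone metric is required to be asymptotic to a product of two flat cones, in the sense made precise in \S\ref{nodes}.

\begin{main}\label{small}
Let $\Sigma=\bigcup\Sigma_i$ be a nodal symplectic surface in a compact symplectic $4$-manifold $(M,\omega_0)$. Choose real numbers $\beta_i\in(0,1]$, and set
$$\bc=c_1(M)+\sum(\beta_i-1)[\Sigma_i].$$
Let $E_1,\dots,E_\ell$, $\ell\geq0$, be disjoint symplectic spheres of self-intersection $-1$ such that each $a_k=\bc\cdot E_k$ lies in $[0,2]$, and set $\hc=\bc+\sum a_kE_k$. If
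\begin{equation}\label{new}
\hc\cdot[\omega_0]<0\qquad\mbox{and}\qquad\sum a_k^2\geq\tfrac13\,\hc^2,
\end{equation}
then there is no Einstein edge-cone metric on $(M,\Sigma)$ with angle $2\pi\beta_i$ along each $\Sigma_i$.
\end{main}

In LeBrun's situation every $a_k$ equals $1$, and \eqref{new} reduces to \eqref{old}.

The hypotheses \eqref{old} and \eqref{new} make sense for all positive angles, so it remains to decide whether $\beta_i\leq1$ is only a limitation of the proof. Li and Mantoulidis \cite{lm} observed that scalar curvature rigidity theorems for edge metrics can fail above $2\pi$. The Einstein equation is far more rigid than an inequality on scalar curvature, however, and to refute the obstruction one must produce Einstein metrics. The next two theorems do so.

\begin{main}\label{flat}
Let $\beta_1,\dots,\beta_b$ be positive real numbers such that $\sum(\beta_i-1)$ is a positive integer. Then there are a compact symplectic $4$-manifold $(M,\omega_0)$ and a disjoint union $\Sigma$ of embedded symplectic tori, twelve for each $i$, such that \eqref{new} holds with $\ell=0$, and yet $(M,\Sigma)$ carries a flat edge-cone metric with the angles $2\pi\beta_i$. In particular, the statement of LeBrun's theorem is false for every rational $\beta>1$.
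\end{main}

These examples lie on the boundary of the second inequality in \eqref{old}. The following ones show that the failure is not a borderline effect.

\begin{main}\label{kahler}
Let $\beta>3/2$ be a real number which is not an integer. Then there are a simply connected compact symplectic $4$-manifold $(X,\omega_0)$, a connected embedded symplectic surface $\Sigma$, and an integer $\ell>0$, such that both inequalities in \eqref{old} hold strictly, and yet $(X\#\ell\overline{\CP}_2,\Sigma)$ carries a K\"ahler-Einstein edge-cone metric of angle $2\pi\beta$ with $\lambda>0$. For these examples,
$$\frac{\ell}{(c_1(X)+(\beta-1)[\Sigma])^2}\longrightarrow1\qquad\mbox{as }\beta\searrow2 .$$
\end{main}

Thus {\em the interval $(0,1]$ in Theorem \ref{small} cannot be replaced by any larger interval}. If arbitrary angles are allowed, the constant $\frac13$ cannot even be replaced by a constant less than $1$, and $1$ is the threshold already given by the Hitchin-Thorpe inequality of \cite{al}. For a single angle along an embedded surface, the statement of LeBrun's theorem is true for all $\beta\leq1$, and false for all $\beta>1$ except possibly the irrational numbers in $(1,\frac32)$. We have not decided these remaining values. Nor do we know whether the obstruction persists above $2\pi$ for metrics with $\lambda<0$, and we make no attempt to lower the constant $\frac13$ in Theorem \ref{small}.

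To prove Theorem \ref{small}, we round off the edge and perturb the monopole equations by a $2$-form concentrated near it. Pairing a rounded cone with a compensating connection goes back to Kronheimer and Mrowka \cite{km} and, in Seiberg-Witten theory, to Biquard \cite{biq}. The estimates themselves follow LeBrun \cite{ricci,convex}. The point is that all the concentrating terms add up to a perfect square, multiplied by a factor with the sign of $1-\beta$.

For Theorem \ref{flat}, we perform a flat surgery on twelve closed geodesics in a $3$-torus, and then fiber the result over the circle in a way unrelated to the flat structure. The topology used here is due to Thurston \cite{th1,th2}. Links in $T^3$ were used in a related way by McMullen and Taubes \cite{mt} to find inequivalent symplectic forms. The metrics of Theorem \ref{kahler} are branched covers of K\"ahler-Einstein edge metrics provided by \cite{jmr,zh2}. The symplectic form $\omega_0$ in that theorem is not the K\"ahler form of the metric.

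\section{Edges and Nodes}\label{nodes}

It is convenient to have a version of \eqref{edge} which is preserved by convex combinations.

\begin{lem}\label{normal}
Suppose that in some adapted chart
\begin{equation}\label{loose}
g=e^{2\kappa}(d\rho^2+\beta^2\rho^2d\theta^2)+2\rho\,d\rho\;v+2\rho^2d\theta\;u+g_\Sigma+\OO(\rho^{1+\eps}),
\end{equation}
where the function $\kappa$, the $1$-forms $u,v$ and the metric $g_\Sigma$ involve only the $x$ variables. Then $g$ has the form \eqref{edge} in another smooth adapted chart.
\end{lem}

\begin{proof}
Replacing $y$ by $e^\kappa y$ preserves the form \eqref{loose} and makes $\kappa=0$. Replacing $x$ by $x+\frac12\rho^2v^\sharp$, where the index is raised with $g_\Sigma$, then makes $v=0$. Finally, completing the square in $d\theta$ introduces an error $\OO(\rho^2)$.
\end{proof}

We can now complete the definition of an edge-cone metric for a nodal surface. Away from the nodes we require \eqref{edge}. At a node, we require a chart $z=(z_1,z_2)\in\CC^2$ with $\Sigma=\{z_1z_2=0\}$, in which $g$ has the form \eqref{loose} along both punctured branches, and
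\begin{equation}\label{node}
|g-g_*|+|z|\,|\nabla g|=O(|z|^\eps),\qquad\nabla^2g\in L^2 .
\end{equation}
Here $g_*$ is the product of the two flat cones $d\rho^2+\beta_i^2\rho^2d\theta^2$ with the relevant angles, and $\nabla$ is its Levi-Civita connection on the complement of $\Sigma$. The curvature of \eqref{edge} is $O(\rho^{\eps-1})$, so every edge-cone metric has square-integrable curvature.

\begin{lem}\label{tube}
Suppose that $g=g_*$ near each node. Then each $\Sigma_i$ has an immersed tubular neighborhood, given by the product charts near the nodes, on which \eqref{edge} holds globally, with $\rho$ a norm and $d\theta+u$ a connection form on the normal bundle.
\end{lem}

\begin{proof}
In a chart satisfying \eqref{edge}, both $|d\rho|$ and $|\partial_\rho|$ are $1+O(\rho^{1+\eps})$. The distance to $\Sigma$ is therefore $\rho+O(\rho^{2+\eps})$. For two such charts, the smooth function $\rho^2-\rho'^2$ is thus $O(\rho^{3+\eps})$, and hence $O(\rho^4)$. Since
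$$g(\rho\partial_\rho,\cdot)=\tfrac12d(\rho^2)+O(\rho^{2+\eps}),$$
the smooth vector field $\rho\partial_\rho-\rho'\partial_{\rho'}$ is $O(\rho^{2+\eps})$, and hence $O(\rho^3)$. Applying it to $x'$ and $y'$ shows that the transition map is $(x,y)\mapsto(x'(x,0),R(x)y)+O(\rho^3)$, and comparing $\rho$ with $\rho'$ shows that $R$ is orthogonal.

The charts therefore define local maps from the normal bundle to $M$ which agree to second order along the zero section. Patch them by a partition of unity. This changes each chart by a smooth term $O(\rho^3)$, and so changes each model metric by $\OO(\rho^2)$. Two model metrics on the same bundle which agree up to $O(\rho^{1+\eps})$ have the same $g_\Sigma$ and the same connection form.
\end{proof}

Let $\Rm:\Lambda^2\to\Lambda^2$ denote the curvature operator of a metric $g$, let $s$ be its scalar curvature, and let $w$ be the lowest eigenvalue of $W_+$. Given a $2$-form $\Theta$, define $V(g,\Theta)$ to be the least non-negative function such that
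\begin{equation}\label{V}
2\langle\Rm\psi,\psi\rangle+\frac s2|\psi|^2-2\sqrt2\,|\psi|\langle\Theta,\psi\rangle\geq-V(g,\Theta)\,|\psi|^2
\end{equation}
for all $\psi\in\Lambda^+$. This function is continuous wherever $g$ and $\Theta$ are smooth, and
$$V(g,0)=\max\left(0,-\tfrac23s-2w\right).$$
Set $\bd=\sum(1-\beta_i)[\Sigma_i]$, so that $\bc=c_1(M)-\bd$.

\begin{prop}\label{round}
Let $\Sigma$ be a nodal symplectic surface in $(M,\omega_0)$, and let $g$ be an edge-cone metric with all $\beta_i\leq1$. Then there are smooth metrics $g_j$, uniformly equivalent to a fixed smooth metric, and smooth closed $2$-forms $\Theta_j$ in the class $2\pi\bd$, such that
\begin{equation}\label{limit}
\int_MV(g_j,\Theta_j)^2d\mu_{g_j}\longrightarrow\int_MV(g,0)^2d\mu_g .
\end{equation}
Moreover,
\begin{equation}\label{gb}
\bc^2=\frac1{4\pi^2}\int_M\left(\frac{s^2}{24}+2|W_+|^2-\frac{|\mathring r|^2}2\right)d\mu_g ,
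\end{equation}
where $\mathring r$ is the trace-free Ricci tensor.
\end{prop}

For embedded $\Sigma$, formula \eqref{gb} is due to Atiyah and LeBrun \cite{al}.

\begin{proof}
Fix a smooth non-decreasing function $\eta$ which is $0$ on $[0,\frac12]$ and $1$ on $[1,\infty)$. Near each node, first replace $g$ by $g_*+\eta(|z|/\delta)(g-g_*)$. Along the branch $z_1=0$ the cut-off equals $\eta(|z_2|/\delta)+\OO(|z_1|^2)$, and similarly along the other branch, so the form \eqref{loose} is preserved. By \eqref{node}, the new curvature is bounded by a constant times the square-integrable function $|\nabla^2g|+|z|^{\eps-2}$, uniformly in $\delta$. The right-hand sides of \eqref{limit} and \eqref{gb} therefore change by $o(1)$ as $\delta\to0$. By a diagonal argument, we may assume that $g=g_*$ near the nodes.

Now use Lemma \ref{tube} to write $g=\bar g+\OO(\rho^{1+\eps})$ near a component of angle $2\pi\beta$, where $\bar g$ is the model metric. For a new small $\delta>0$, set
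$$f(\rho)=\beta\rho+(1-\beta)\big(1-\eta(\rho/\delta)\big)\int_0^\rho\big(1-\eta(t/\delta^3)\big)dt .$$
Then $f=\rho$ near $0$, and $f=\beta\rho$ for $\rho\geq\delta$. Also $\beta\rho\leq f\leq\rho$, and $f'$ is uniformly bounded. Since $\beta\leq1$, we have $f''\leq0$ on $[0,\delta/2]$, while $f''=O(\delta)$ on $[\delta/2,\delta]$. Hence $K=-f''/f$ is bounded below independently of $\delta$. Define
\begin{align*}
g_\delta&=d\rho^2+f^2(d\theta+u)^2+g_\Sigma+\eta(\rho/2\delta)(g-\bar g),\\
\Theta&=d\big[(\beta-f')(d\theta+u)\big].
\end{align*}
Near a node, take $g_\delta$ to be the product of the two rounded cones, and $\Theta$ to be the sum of the two corresponding forms. The metrics $g_\delta$ are smooth and uniformly equivalent to $g$. The form $\Theta$ is smooth, closed and supported in the tube $U_\delta=\{\rho\leq\delta\}$. The contribution of each component has fiber integral $2\pi(1-\beta)$, so $[\Theta]=2\pi\bd$.

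Outside $U_{2\delta}$ nothing has changed. On $U_{2\delta}-U_\delta$ we have $\Theta=0$, and the curvature is $O(\delta^{\eps-1})$, so its $L^2$ norm there tends to zero. It remains to examine $U_\delta$.

Take an oriented orthonormal coframe $e^1,e^2$ for $g_\Sigma$, and put $e^3=d\rho$, $e^4=f(d\theta+u)$ and $\nu=e^3\wedge e^4$. Then $de^4=(f'/f)\nu+f\,du$. The Levi-Civita connection form linking $e^3$ and $e^4$ is $\pm f'(d\theta+u)$. The forms linking $e^1,e^2$ to $e^3,e^4$, and the correction to the connection form of $g_\Sigma$, are $f$ times linear combinations of the $e^a$ with coefficients depending only on $x$. The structure equations give, uniformly in $\delta$,
\begin{equation}\label{conc}
\Rm=K\,\nu\otimes\nu+O(1),\qquad\Theta=K\nu+O(1),\qquad\nabla\omega=O(\delta),
\end{equation}
where $\omega=e^1\wedge e^2+\nu$. Near a node the same holds with one term $K\nu\otimes\nu$ or $K\nu$ for each branch. The two branches give the same $\omega$, because the node is positive.

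For $\psi\in\Lambda^+$, write $\langle\nu,\psi\rangle=t|\psi|/\sqrt2$, where $|t|\leq1$. The term $K\nu\otimes\nu$ contributes $2K$ to $s$. The terms involving $K$ therefore contribute
$$K(t^2+1-2t)|\psi|^2=K(1-t)^2|\psi|^2$$
to the left side of \eqref{V}. As $K$ is bounded below, $V(g_\delta,\Theta)$ is uniformly bounded on $U_\delta$. The volume of $U_\delta$ tends to zero, and \eqref{limit} follows.

The $4$-form integrated in \eqref{gb} is $\sum_a\Rm(\omega_a)\wedge\Rm(\omega_a)$, where $\omega_1,\omega_2,\omega_3$ are orthogonal self-dual forms of length $\sqrt2$. For $g_\delta$ its total integral is $4\pi^2c_1(M)^2$. On $U_\delta$ take $\omega_1=\omega$. By \eqref{conc}, the forms $\Rm(\omega)-\Theta$, $\Rm(\omega_2)$ and $\Rm(\omega_3)$ are bounded, so the integrand is
$$2\Theta\wedge\Rm(\omega)-\Theta\wedge\Theta+O(1).$$
Now $\Rm(\omega)$ differs by $O(|\nabla\omega|^2)$ from the curvature form of the plane bundle $\omega^\perp\subset\Lambda^+$, oriented as the anti-canonical bundle of the almost-complex structure defined by $\omega$. The degree of this bundle on $\Sigma_i$ is the sum of the tangential and normal Euler numbers, which is $c_1(M)\cdot[\Sigma_i]$ because $\Sigma_i$ is symplectic. Since $\int|\Theta|\,d\mu$ is bounded, the integral over $U_\delta$ tends to $4\pi^2(2c_1(M)\cdot\bd-\bd^2)$. Subtracting this from $4\pi^2c_1(M)^2$ gives \eqref{gb}.
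\end{proof}

\section{Monopoles and Curvature}

In this section, $M$, $\Sigma$, $E_k$, $a_k$ and $\hc$ are as in Theorem \ref{small}, but in place of \eqref{new} we assume that
\begin{equation}\label{causal}
\hc\cdot[\omega_0]<0,\qquad\hc^2\geq0 .
\end{equation}
Given a smooth metric, we write $\bv^+$ for the self-dual harmonic part of a class $\bv$. Since $\hc\neq0$ and $\hc^2\geq0$, we always have $\hc^+\neq0$.

Fix a smooth metric $g$, a closed $2$-form $\Theta$ in the class $2\pi\bd$, and a smooth function $\varphi>0$. For a spin$^c$ structure with determinant line bundle $L$, consider the equations
\begin{equation}\label{sw}
D_A\Phi=0,\qquad iF_A^++\varphi\,\sigma(\Phi)=\Theta^+ .
\end{equation}
Our conventions are those of \cite{edges}; in particular $|\sigma(\Phi)|=|\Phi|^2/2\sqrt2$. These are the perturbed Seiberg-Witten equations of the metric $\varphi^{-2}g$, rewritten in terms of $g$.

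\begin{lem}\label{exist}
There is a spin$^c$ structure such that $\bv=c_1(L)-\bd$ satisfies $(\bv^+)^2\geq(\hc^+)^2$, and such that \eqref{sw} has a solution for every $\varphi$.
\end{lem}

\begin{proof}
By Taubes' theorem \cite{taubes}, the canonical spin$^c$ structure of $\omega_0$ has non-zero Seiberg-Witten invariant. When $b_+=1$, this refers to the chamber in which $(2\pi c_1(L)-[\Theta])^+$ is past-pointing, where $[\omega_0]$ is declared future-pointing; cf.\ \cite[\S3]{edges}. Reflection in $E_k$ is induced by a diffeomorphism \cite{fm}. It preserves the time-orientation and sends $c_1(M)$ to $c_1(M)+2E_k$. So the same non-vanishing statement holds for spin$^c$ structures with
$$\bv=\bc+2\sum_{k\in I}E_k,\qquad I\subset\{1,\dots,\ell\}.$$
Because $0\leq a_k\leq2$, the class $\hc$ is a convex combination of these classes.

If $b_+>1$, one of them therefore has $(\bv^+)^2\geq(\hc^+)^2>0$, and we are done. If $b_+=1$, then \eqref{causal} implies that $\hc^+$ is past-pointing. One of our classes then has $\bv^+=t\,\hc^+$ with $t\geq1$, and for it we are in the required chamber.
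\end{proof}

\begin{prop}\label{smooth}
For every such $g$ and $\Theta$,
$$\int_MV(g,\Theta)^2d\mu\geq32\pi^2(\hc^+)^2 .$$
\end{prop}

\begin{proof}
Choose $\varphi$ with $\varphi^2\geq V(g,\Theta)$, and take a solution given by Lemma \ref{exist}. The self-dual form $\psi=2\sqrt2\,\sigma(\Phi)$ satisfies $|\psi|=|\Phi|^2$ and $|\nabla\psi|^2\leq4|\Phi|^2|\nabla_A\Phi|^2$. With $\Delta=d^*d$, the Weitzenb\"ock formula reads
$$0=2\Delta|\Phi|^2+4|\nabla_A\Phi|^2+s|\Phi|^2+\varphi|\Phi|^4-2\sqrt2\langle\Theta,\psi\rangle .$$
Multiplying by $|\Phi|^2$ and integrating gives
$$0\geq\int\left(|\nabla\psi|^2+s|\psi|^2+\varphi|\psi|^3-2\sqrt2|\psi|\langle\Theta,\psi\rangle\right)d\mu .$$
The non-negativity of the Hodge Laplacian on self-dual forms says that
$$\int|\nabla\psi|^2d\mu\geq\int\left(2\langle\Rm\psi,\psi\rangle-\frac s2|\psi|^2\right)d\mu .$$
Together with \eqref{V}, these inequalities yield $\int\varphi|\psi|^3\leq\int\varphi^2|\psi|^2$. On the other hand, H\"older's inequality gives
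$$\int\varphi^2|\psi|^2\leq\left(\int\varphi^4\right)^{1/3}\left(\int\varphi|\psi|^3\right)^{2/3}.$$
Hence
$$\int\varphi^4\geq\int\varphi^2|\psi|^2=8\int|(iF_A-\Theta)^+|^2\geq32\pi^2(\bv^+)^2 .$$
The last step holds because $iF_A-\Theta$ is a closed form in the class $2\pi\bv$. Now let $\varphi^2$ decrease uniformly to $V(g,\Theta)$.
\end{proof}

\begin{thm}\label{estimate}
Assume \eqref{causal}. Then every edge-cone metric $g$ on $(M,\Sigma)$ with angles $2\pi\beta_i\leq2\pi$ satisfies
$$\int_M\left(\tfrac23s+2w\right)^2d\mu\geq32\pi^2\,\hc^2,$$
and the left-hand side is not zero.
\end{thm}

\begin{proof}
Apply Proposition \ref{smooth} to the pairs $(g_j,\Theta_j)$ of Proposition \ref{round}. If $\|\hc\|_j$ is the least $L^2(g_j)$ norm of a closed form representing $\hc$, then
$$2(\hc^+)^2=\hc^2+\|\hc\|_j^2\qquad\mbox{and}\qquad\|\hc\|_j^2\geq\hc^2 .$$
Since $\hc\neq0$ and the $g_j$ are uniformly equivalent, $\|\hc\|_j$ is also bounded away from zero. Both assertions now follow from \eqref{limit}.
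\end{proof}

\section{Einstein Metrics of Angle at Most $2\pi$}

Theorem \ref{small} is the contrapositive of the following statement.

\begin{prop}
In the setting of Theorem \ref{small}, suppose that $\hc\cdot[\omega_0]<0$ and that there is an Einstein edge-cone metric with the given angles. Then $\sum a_k^2<\frac13\hc^2$.
\end{prop}

\begin{proof}
By \eqref{gb} we have $\bc^2\geq0$. Thus $\hc^2=\bc^2+\sum a_k^2\geq0$, and Theorem \ref{estimate} applies. Since $W_+$ is trace-free, $|W_+|^2\geq\frac32w^2$. We also have the identity
$$12\left(\frac{s^2}{24}+2|W_+|^2\right)=\left(\tfrac23s+2w\right)^2+\tfrac1{18}(s-24w)^2+24\left(|W_+|^2-\tfrac32w^2\right).$$
Integration gives $48\pi^2\bc^2\geq32\pi^2\hc^2$, which says that $\sum a_k^2\leq\frac13\hc^2$.

Suppose that equality holds. Then $w=s/24$, and $W_+$ has eigenvalues $(w,-w/2,-w/2)$ everywhere. The constant $s$ is non-zero, by the last assertion of Theorem \ref{estimate}. Derdzi\'nski \cite{derd} showed that if $W_+$ has exactly two distinct eigenvalues at each point of an Einstein $4$-manifold, then $|W_+|^{2/3}g$ is locally K\"ahler, compatibly with the orientation. Here $|W_+|$ is constant, so $g$ itself is locally K\"ahler, and $|W_+|^2=s^2/24$. This contradicts $|W_+|^2=\frac32w^2=s^2/384$.
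\end{proof}

\begin{xpl}
Let $\Sigma$ consist of five lines in general position in $\CP_2$, and let $M$ be the blow-up at two points off $\Sigma$. Give the lines angles $2\pi\beta_i$ with $0<\beta_i\leq1$ and $\sum\beta_i<2$. Then $\hc$ is $\sum\beta_i-2$ times the hyperplane class, so $\hc^2<4$, and Theorem \ref{small} excludes Einstein edge-cone metrics. Formula \eqref{gb} alone gives no obstruction when $\sum\beta_i<2-\sqrt2$.
\end{xpl}

\section{Flat Metrics and Fibrations}

We now turn to angles larger than $2\pi$. The proof of Theorem \ref{flat} has two ingredients: a flat surface joining two Euclidean planes, and a non-linear fibration of the complement of a linear link in $T^3$.

\subsection{A Surface with Two Planar Ends}

Let $\beta_1,\dots,\beta_b$ be as in Theorem \ref{flat}, and let $a=\sum(\beta_i-1)$.

\begin{lem}\label{neck}
For every $r_0>0$ there is a compact connected oriented surface $S$, with two boundary circles, which carries a flat cone metric with the following properties. It has two cone points of angle $2\pi\beta_i$ for each $i$, and no others. Each boundary circle has a collar which is orientation-preservingly isometric to $\{r_0/2\leq|\zeta|\leq r_0\}\subset\CC$, with the boundary corresponding to $|\zeta|=r_0$.
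\end{lem}

\begin{proof}
Let $P$ be a polynomial of degree $2a-1$ with simple roots, one of which is $0$. Let $p_1,\dots,p_b\in\CC$ be distinct non-roots. On the compact Riemann surface $y^2=P(x)$, consider the metric
$$\prod_i|x-p_i|^{2\beta_i-2}\,\left|\frac{dx}{xy}\right|^2 .$$
The form $dx/y$ is holomorphic and non-zero on the affine curve. So away from the two points $x=0$ and $x=\infty$, this is a flat metric with exactly the stated cone points.

At these two points, use the local parameter $t$ given by $x=t^2$ and $x=t^{-2}$, respectively. Then $y$ is respectively $t$ and $t^{1-2a}$ times a non-vanishing even holomorphic function. Because $\sum(\beta_i-1)=a$, in both cases the metric is $|t^{-2}h(t^2)\,dt|^2$, with $h$ holomorphic and $h(0)\neq0$. This $1$-form has no residue. Its primitive $\zeta$ thus has a simple pole, and identifies a punctured neighborhood of the point isometrically with the exterior of a disk in $\CC$. Scale the metric down until both exteriors contain $|\zeta|\geq r_0/2$, and delete the two regions $|\zeta|>r_0$.
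\end{proof}

\subsection{A Link in the Torus}

Let $T^3=(\RR/2\pi\ZZ)^3$, with its standard flat metric and coordinates $x_k$, where $k$ is read mod $3$. Set
$$f_k=\sin x_k+i\cos x_{k+1}.$$
The zero set of $f_k$ consists of four closed geodesics parallel to the $x_{k+2}$-axis. The twelve circles so obtained are disjoint, since $\cos x_{k+1}$ and $\sin x_{k+1}$ have no common zero. Near each of them we use cylindrical coordinates $(r,\vartheta,x_{k+2})$, where $\vartheta$ is the usual angle in the $(x_k,x_{k+1})$-plane. Give each circle the sign of the Jacobian $-\cos x_k\sin x_{k+1}$ of $f_k$. In each parallel family, two circles are positive and two are negative. Let $B$ be the complement of the open tubes $r<r_0$.

\begin{lem}\label{link}
For small $r_0$, there is a fibration $F_0:B\to S^1$ which equals $e^{\pm i\vartheta}$ near each boundary torus, with the sign of the corresponding circle. Its fiber $Z_0$ has $\chi(Z_0)<0$.
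\end{lem}

\begin{proof}
Write $s_k=\sin x_k$ and $c_k=\cos x_k$. Off the twelve circles,
$$d\arg(f_1f_2f_3)=-\sum_k\left(\frac{c_kc_{k+1}}{|f_k|^2}+\frac{s_{k-1}s_k}{|f_{k-1}|^2}\right)dx_k .$$
At a zero of this form, we would have $c_kc_{k+1}/|f_k|^2=-s_{k-1}s_k/|f_{k-1}|^2$ for each $k$. The product of these three equations is $(c_1c_2c_3)^2=-(s_1s_2s_3)^2$, so some $c_k$ vanishes. Then $s_k\neq0$, and the $k^{\rm th}$ equation gives $s_{k-1}=0$. But this means that $f_{k-1}=0$. So the form has no zeros.

Near a circle on which $f_k=0$, the linear part of $f_k$ is an isometry of the normal plane. Along that circle the other two factors are $\pm1+i\cos x_{k+2}$ and $\sin x_{k+2}\pm i$, which have winding number zero. Hence
$$\arg(f_1f_2f_3)=\pm\vartheta+\gamma,$$
where $\gamma$ is single-valued and $\partial_\vartheta\gamma=O(r)$. Within a small tube, multiply $\gamma$ by a cut-off function of $r$ which vanishes near $r=0$. The $\vartheta$-derivative of the resulting argument is still $\pm1+O(r)$, so no critical points are created. For small $r_0$, this defines $F_0$.

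Both $F_0$ and its restriction to $\partial B$ are submersions, so $F_0$ is a fibration. The fiber is connected, since $F_0$ has degree $\pm1$ on a meridian. It has twelve boundary circles, and so $\chi(Z_0)\leq-10$.
\end{proof}

\subsection{The Symplectic Structure}

\begin{proof}[Proof of Theorem \ref{flat}]
Near a circle parallel to the $x_{k+2}$-axis, $x_k+x_{k+1}$ lifts to a real-valued function. By cutting it off, deform $e^{i(x_1+x_2+x_3)}$ to a map $F_1:T^3\to S^1$ which equals $e^{ix_{k+2}}$ near each such circle. Take $r_0$ so small that this holds for $r\leq2r_0$, and that Lemma \ref{link} applies.

Group the twelve circles into six pairs, each consisting of two parallel circles of opposite sign. For each pair, attach a copy of $S\times(\RR/2\pi\ZZ)$ to the two corresponding boundary tori of $B$, identifying $\zeta$ with $re^{i\vartheta}$ and the circle coordinate with $x_{k+2}$. By Lemma \ref{neck}, the metrics and orientations match smoothly. We obtain a closed connected oriented $3$-manifold $Y$, with a flat metric which has cone angle $2\pi\beta_i$ along twelve circles for each $i$. Let
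$$M=Y\times(\RR/\ZZ),$$
and let $\Sigma$ be the product of these singular circles with $\RR/\ZZ$. The product metric is a flat edge-cone metric on $(M,\Sigma)$. Indeed, it has the form \eqref{edge} with $u=0$ and no error term.

The maps $e^{i\vartheta}$ and $e^{-i\vartheta}$ on the two collars of $S$ have total degree zero, so they extend to a smooth map $S\to S^1$. Using this map, extend $F_0$ to $Y$. Extend $F_1$ as the projection of each $S\times S^1$ to its circle factor. For a positive integer $m$, put
$$F=F_0^mF_1:Y\to S^1 .$$
On each $S\times S^1$, the derivative of $\arg F$ along the circle factor is $1$. On $B$, the form $\frac1md\arg F$ converges uniformly to $d\arg F_0$ as $m\to\infty$. So $F$ is a fibration for large $m$. Its fiber $Z$ meets each $S\times S^1$ in a graph over $S$, and meets each singular circle once, transversely.

We next estimate $\chi(Z)$. For large $m$, the plane fields $\ker dF$ and $\ker dF_0$ on $B$ are homotopic through oriented plane fields which contain $\partial_r$ along $\partial B$. They therefore have the same relative Euler class $e\in H^2(B,\partial B)$. The class of $Z\cap B$ in $H_2(B,\partial B)\cong H^1(B)$ is $m[F_0]+[F_1]$. Evaluating $e$ on it, the Poincar\'e-Hopf theorem gives
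$$\chi(Z)=\chi(Z\cap B)+6\chi(S)=m\,\chi(Z_0)+\mbox{constant}.$$
By Lemma \ref{link}, we may thus fix $m$ so large that $\chi(Z)<-12a$.

As in \cite{th1}, choose a closed $2$-form $\alpha$ on $Y$ which is an area form on each fiber of $F$. One exists because the monodromy can be taken to preserve area. Then
$$\omega_0=\alpha+\frac1{2\pi}\,d\arg F\wedge dt$$
is a symplectic form on $M$, where $t$ is the coordinate on $\RR/\ZZ$. Each component of $\Sigma$ is a symplectic torus of area $1$. As a symplectic bundle, $TM$ is the sum of the tangent bundle of the fibers $Z$ and a trivial plane bundle. Hence $c_1(M)$ is pulled back from $Y$, and $c_1(M)\cdot[\omega_0]=\chi(Z)$. The Poincar\'e duals of the components of $\Sigma$ are also pulled back from the $3$-manifold $Y$. Therefore
$$\bc^2=0,\qquad\bc\cdot[\omega_0]=\chi(Z)+12a<0,$$
which is \eqref{new} with $\ell=0$.

Finally, if $\beta=1+a/b$ for positive integers $a$ and $b$, take $\beta_1=\dots=\beta_b=\beta$. Then $X=M$ satisfies \eqref{old} with $\ell=0$.
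\end{proof}

\section{K\"ahler-Einstein Metrics and Branched Covers}

For Theorem \ref{kahler} we need K\"ahler-Einstein edge metrics, in the sense of Jeffres, Mazzeo and Rubinstein \cite{jmr}, with angles between $\pi$ and $2\pi$. Atiyah and LeBrun \cite{al} note that such metrics are edge-cone metrics when the angle is less than $2\pi/3$. We first check that this is also true in the range we need.

\begin{lem}\label{regular}
Let $g$ be a K\"ahler-Einstein edge metric of angle $2\pi\gamma$, where $\frac12<\gamma<1$, along a smooth curve $C$ in a compact complex surface $N$. After a self-homeomorphism of $(N,C)$ which is a diffeomorphism off $C$, it is an edge-cone metric.
\end{lem}

\begin{proof}
Take holomorphic coordinates $(\zeta,z)$ with $C=\{z=0\}$, and put $\rho=|z|^\gamma$ and $\theta=\arg z$. By \cite[Theorem 2 and Proposition 4.3]{jmr} (see also \cite[(3.24)]{rub}), a local K\"ahler potential is polyhomogeneous, with
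$$\phi=\phi_0+2\,\mathrm{Re}(\phi_1z)+\phi_2\rho^2+\OO(\rho^{2+\eps}),$$
where the $\phi_j$ are smooth functions of $\zeta$. We take $\eps<\frac1\gamma-1$, so that $z=\OO(\rho^{1+\eps})$ and $\rho\,dz/z=\OO(1)$. The Einstein equation says that $\det(\phi_{j\bar k})=e^{h-\lambda\phi}|z|^{2\gamma-2}$, with $h$ smooth. Thus, up to a constant factor,
\begin{align}
g&=\phi_{\zeta\bar\zeta}\left|d\zeta+\frac{z\phi_{z\bar\zeta}}{\phi_{\zeta\bar\zeta}}\frac{dz}z\right|^2+\frac{e^{h-\lambda\phi}}{\phi_{\zeta\bar\zeta}}\,\rho^2\left|\frac{dz}z\right|^2\nonumber\\
&=p\left|d\zeta+A\,dz+A'\rho^2\frac{dz}z\right|^2+q\,\rho^2\left|\frac{dz}z\right|^2+\OO(\rho^{1+\eps}),\label{expand}
\end{align}
where $p,q>0$ and $A,A'$ are smooth functions of $\zeta$.

We must remove the term $A\,dz$. Let $\xi$ be a smooth $(1,0)$ vector field tangent to $C$. Since $\rho^2/z\to0$, the Hermitian pairing $g(\cdot,\bar\xi)$ extends continuously to $C$, and its value there depends only on $\xi|_C$. So $TC$ has a well-defined orthogonal complement in $TN|_C$, which is locally $\ker(d\zeta+A\,dz)$. Choose a smooth tubular neighborhood whose fibers are tangent to this complement. Its bundle coordinates are
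$$\zeta'=\zeta+Az+O(|z|^2),\qquad z'=z+O(|z|^2),$$
with smooth remainders. We have
$$d\zeta'=d\zeta+A\,dz+\OO(\rho^{1+\eps}),\qquad|z'|^\gamma\frac{dz'}{z'}=\rho\frac{dz}z+\OO(\rho^{1+\eps}).$$
In the primed coordinates, $g$ therefore has the form \eqref{expand} with $A=0$.

Drop the primes, and reparameterize the fibers radially so that $\rho e^{i\theta}$ becomes a smooth fiber coordinate. Since $dz/z=d\rho/\gamma\rho+i\,d\theta$, the metric now has the form \eqref{loose}, with angle $2\pi\gamma$. Lemma \ref{normal} completes the proof.
\end{proof}

Now fix a non-integer $\beta>3/2$. Let $n=\lceil\beta\rceil$, let $j$ be the least positive integer such that $j(n-\beta)\geq\frac12$, and set
$$d=2-j(n-\beta),\qquad\gamma=\beta/n .$$
Minimality of $j$ gives $j(n-\beta)<1$. If $n=2$, then $j\geq2$, because $\beta>3/2$. Hence
\begin{equation}\label{numbers}
1<d\leq\tfrac32,\qquad\tfrac12<\gamma<1,\qquad j(n-1)\geq2 .
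\end{equation}
Let $N$ be the blow-up of $\CP_1\times\CP_1$ at $(0,0)$ and $(\infty,\infty)$, with exceptional curves $e_1$ and $e_2$. Let $H$ be the class of bidegree $(1,1)$, and let $C$ be a smooth curve of bidegree $(jn,jn)$ which misses the two blown-up points.

\begin{prop}\label{ke}
The surface $N$ admits a K\"ahler-Einstein edge metric with $\lambda>0$ and angle $2\pi\gamma$ along $C$.
\end{prop}

\begin{proof}
The class
$$L=c_1(N)-(1-\gamma)[C]=dH-e_1-e_2$$
on the toric surface $N$ is ample. Its moment polygon is the hexagon
$$0\leq p,q\leq d,\qquad1\leq p+q\leq2d-1 .$$

Recall that the stability threshold is $\delta(L)=\inf_DA(D)/S_L(D)$. Here $D$ runs over the prime divisors over $N$, while $A$ is the log discrepancy and $S_L$ is the expected vanishing order. For a toric polarization, $1/\delta(L)$ is the largest lattice distance from the barycenter of the polygon to a side \cite[Corollary 7.16]{bj}. This formula extends to real classes by continuity \cite{zh1}. Our hexagon is centrally symmetric, and the distances are $d/2$ and $d-1$. So $\delta(L)=2/d$.

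The threshold $\delta(L;(1-\gamma)C)$ is defined in the same way, with $A(D)$ replaced by $A(D)-(1-\gamma)\,\mathrm{ord}_DC$. Since $C$ is smooth, $\mathrm{ord}_DC\leq A(D)$. Thus
$$\delta(L;(1-\gamma)C)\geq\gamma\,\delta(L)=\frac{2\gamma}d>1,$$
where the last inequality holds because $1-\gamma=(2-d)/jn$ and $jn>2$.

Zhang \cite[Theorem 2.2 and \S3.1]{zh2} proved that, for an ample real class, this condition makes the twisted Ding functional coercive. The twisted K-energy dominates the Ding functional up to a constant \cite{berman}, and so is proper. By \cite[Theorem 2]{jmr}, properness implies that the desired metric exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kahler}]
Let $Y$ be the $n$-fold cyclic cover of $\CP_1\times\CP_1$ branched along $C$, and let $\Sigma\subset Y$ be the ramification curve. The fundamental group of the complement of $C$ is generated by a meridian \cite{nori}, so $Y$ is simply connected. The corresponding cover $M\to N$ is the blow-up of $Y$ at $2n$ points off $\Sigma$.

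Pull the metric of Proposition \ref{ke} back to $M$. In the charts provided by Lemma \ref{regular}, this amounts to substituting $\theta=n\tilde\theta$ in \eqref{edge}. The result is a K\"ahler-Einstein edge-cone metric on $(M,\Sigma)$, with $\lambda>0$ and angle $2\pi n\gamma=2\pi\beta$.

Now set
$$X=Y\#\overline{\CP}_2,\qquad\ell=2n-1,$$
so that $M\approx X\#\ell\overline{\CP}_2$. Let $E$ be the exceptional class of $X$, and let $h$ be the pull-back of $H$. Then $h^2=2n$, $[\Sigma]=jh$ and $K_Y=(j(n-1)-2)h$. Hence
$$c_1(X)+(\beta-1)[\Sigma]=dh-E .$$
By \eqref{numbers}, and because $n\geq2$,
$$(dh-E)^2=2nd^2-1\leq\tfrac92n-1<6n-3=3\ell .$$
This is the second inequality in \eqref{old}.

It remains to find $\omega_0$. By \eqref{numbers}, $Y$ has a holomorphic $2$-form $\Omega\not\equiv0$. Choose a smooth K\"ahler form $\omega$ on $Y$, and consider the closed forms
$$\alpha_t=\mathrm{Re}\,\Omega+t\omega .$$
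For $t>0$ these tame the complex structure. So they are symplectic, they make $\Sigma$ symplectic, and their first Chern class is $c_1(Y)$. Moreover, $h\cdot[\alpha_t]=t\,h\cdot[\omega]$, because $h$ has type $(1,1)$.

Pick a point of $Y-\Sigma$ at which $\Omega\neq0$. Near this point, $\alpha_t$ remains symplectic at $t=0$. By Darboux's theorem with parameters, $(Y-\Sigma,\alpha_t)$ therefore contains a standard ball whose radius is independent of $t$, for all small $t$. Blowing up inside this ball gives a symplectic form $\omega_0$ on $X$, for which $\Sigma$ is symplectic and $E$ has an area $\kappa>0$ independent of $t$. Then
$$(dh-E)\cdot[\omega_0]=t\,d\;h\cdot[\omega]-\kappa,$$
and this is negative for small $t$. So both inequalities in \eqref{old} hold strictly.

Finally, when $2<\beta\leq\frac52$ we have $n=3$, $j=1$ and $d=\beta-1$. Then $\ell=5$, while $(dh-E)^2=6(\beta-1)^2-1$ tends to $5$ as $\beta\searrow2$.
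\end{proof}

\begin{xpl}
In the last case, $C$ is a genus-$4$ curve on a quadric surface, and its triple cover $Y$ is a $K3$ surface. Thus $K3\#6\overline{\CP}_2$ carries Einstein edge-cone metrics along a fixed surface of genus $4$ for all angles in $(4\pi,5\pi]$, although \eqref{old} is satisfied for each of these angles.
\end{xpl}

\end{document}
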